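# Multi-factor approximation of rough volatility models without uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multi-factor approximations of a rough volatility model are known to be tight, and their limit points solve the rough equation. Convergence of the whole sequence has so far been deduced from uniqueness for that equation. We prove it without uniqueness. The volatility coefficient is Hölder continuous of order at least $1/2$, has an arbitrary zero set, and is asymptotically monotone at the edges of this set. The limit does not depend on the weights and mean reversions of the factors. It is the unique rough model that gives the lowest price to every convex option on weighted realized variance. We show that uniqueness in law does fail within this class. For monotone coefficients we also bound the weak error by any power less than one of the $L^2$ error on the kernel.

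## 1 Introduction

In a rough volatility model the variance is driven through a singular kernel, which produces the low regularity seen in market data [11]. We work with the class studied by Abi Jaber and El Euch [1]:

$$dS_t=S_t\sqrt{V_t}\,dW_t,\qquad W=\rho B+\sqrt{1-\rho^2}\,B^\perp,\tag{1.1}$$

$$V_t=V_0+\int_0^tK(t-s)\big((\theta(s)-\lambda V_s)\,ds+\sigma(V_s)\,dB_s\big),\qquad t\le T.\tag{1.2}$$

Here $K(t)=t^{\alpha-1}/\Gamma(\alpha)$, $\alpha=H+\frac12$, $H\in(0,\frac12)$, and $(B,B^\perp)$ is a planar Brownian motion. Replacing $K$ by a sum $K^n$ of $n$ exponentials gives a model $(S^n,V^n)$ that is Markovian in $n+1$ variables.

Suppose that $\sigma(0)=0$ and that $\sigma$ is $\eta$-Hölder continuous with $\eta\ge\frac12$. The main result of [1], Theorem 3.5, says that for suitable $K^n$ the sequence $(S^n,V^n)$ is tight and its limit points solve (1.1)–(1.2). It leaves open whether the sequence converges.

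To our knowledge, later convergence results all concern cases where (1.2) is well posed. Strong rates for Lipschitz coefficients are given in [4, 5, 8], and weak rates for the rough Heston model in [6]. Uniqueness in law holds in the affine case [2], and for non-degenerate $\sigma$ under a condition linking its regularity to the kernel [13]. Pathwise uniqueness holds for $\eta>1/(1+2H)$ [20, 22]. Below this threshold it was recently shown to fail [14, 15, 21, 26].

Our main result, Theorem 3.1, shows that the approximation selects one solution even when there are many. For every $H$ and every $\eta\ge\frac12$, the whole sequence converges to the model that is minimal in a convex order. We need one condition on the shape of $\sigma$, at the endpoints of the intervals where $\sigma\ne0$. We have not been able to remove it. Proposition 2.3 gives coefficients satisfying this condition for which (1.2) has infinitely many solutions in law. Theorem 4.1 adds a rate for monotone coefficients such as $\sigma(x)=\nu x^\eta$.

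The proof has two ingredients. The first is a comparison in convex order in which the coefficient may be shifted by an adapted amount. It combines the cone of test functions of Cox, Fleischmann and Greven [9], the volatility comparison argument of [10], and a variant of Alfonsi's splitting scheme [3]. Convex ordering of Volterra equations was obtained in [16] under a convexity assumption on the coefficient, which we do not make.

The shift must be reversed whenever the variance crosses a zero of $\sigma$. The second ingredient is therefore a bound on the number of crossings that is uniform in $n$. It rests on Sturm's method of counting sign changes, in the form known for tridiagonal systems [24].

Section 2 introduces the minimal model. Section 3 states the convergence and comparison results, and Section 4 treats monotone coefficients. The proofs are in Section 5, and two technical lemmas are in the Appendix.

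## 2 The minimal rough volatility model

We keep the hypotheses of [1] throughout:

- $S_0>0$, $V_0\ge0$, $\lambda\ge0$ and $\rho\in[-1,1]$;
- $\theta$ is measurable, and $0\le\theta(t)\le C_\varepsilon t^{-1/2-\varepsilon}$ for every $\varepsilon>0$;
- $\sigma$ is $\eta$-Hölder continuous for some $\eta\in[\frac12,1]$, and $\sigma(0)=0$.

A *rough volatility model* is a continuous weak solution $(S,V)$ of (1.1)–(1.2) with $V\ge0$. We may therefore set $\sigma=0$ on $(-\infty,0]$. Filtrations satisfy the usual conditions.

Let $\mathcal C$ be the set of functionals

$$F(x)=\varphi\Big(\int_{[0,T]}x_t\,\mu(dt)\Big),$$

where $\varphi$ is convex and $1$-Lipschitz and $\mu$ is a probability measure. It contains calls and puts on spot and realized variance. The numbers $\mathbb E F(V)$, $F\in\mathcal C$, determine the law of each $\int V d\mu$. Through Laplace transforms they determine the law of a continuous process $V\ge0$.

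**Definition 2.1.** A rough volatility model $(S,V)$ is *minimal* if $\mathbb EF(V)\le\mathbb EF(V')$ for all $F\in\mathcal C$ and all rough volatility models $(S',V')$ with the same parameters.

**Proposition 2.2.** *A minimal model exists, and the law of $(S,V)$ is the same for all minimal models.*

There can be other models. The next result is a Volterra counterpart of the non-uniqueness theorem of [19] for the stochastic heat equation. We deduce it from the preprints [15, 26], on which no other result here depends.

**Proposition 2.3.** *Let $\frac12\le\eta<1/(1+2H)$ and $\sigma(x)=\min(x,|x-1|)^\eta$ for $x\ge0$. If $|V_0-1|+\|\theta\|_1+\lambda$ is small enough, there are infinitely many rough volatility models with distinct laws.*

Here and below, $\|\cdot\|_p$ is the norm of $L^p(0,T)$.

## 3 Multi-factor approximation of the minimal model

### 3.1 The approximating models

Let $K^n(t)=\sum_{i=1}^nc_i^ne^{-\gamma_i^nt}$, with positive weights and distinct positive mean reversions. Let $(S^n,V^n)$ solve (1.1)–(1.2) with $K^n$ in place of $K$. By [1, Theorem 3.1 and Proposition B.3], the solution is strong and pathwise unique, and $V^n\ge0$.

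**Assumption 3.1.** $\|K^n-K\|_2\to0$, and $K^n(t)\le Ct^{\gamma-1/2}$ on $(0,T]$ for some $C$ and $\gamma\in(0,H]$ independent of $n$.

The kernels of [1, Assumption 3.1] satisfy this. They converge in $L^2$ by [1, Proposition 3.3], and $K^n\le K$ by Jensen's inequality.

### 3.2 Convergence result

**Assumption 3.2.** For every connected component $I$ of $\{\sigma\ne0\}$ and every finite endpoint $z$ of $I$,

$$\lim_{I\ni y\to z}\ \sup_{x\text{ between }z\text{ and }y}\frac{|\sigma(x)|}{|\sigma(y)|}=1 .$$

This holds if $|\sigma|$ is asymptotically equivalent to a monotone function as $y\to z$ in $I$, for instance if it is regularly varying with positive index. The zero set itself is unrestricted. Thus $\sigma(x)=\operatorname{dist}(x,Z)^\eta$, $x\geq 0$, is allowed for any closed set $Z\ni0$.

**Theorem 3.1.** *Under Assumptions 3.1 and 3.2, the whole sequence $(S^n,V^n)_{n\ge1}$ converges in law, for the uniform topology, to the minimal rough volatility model. In particular, the limit does not depend on the choice of $(K^n)$.*

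**Remark 3.2.** (i) The theorem covers the coefficients of Proposition 2.3. For these, the proof of that proposition and a diagonal argument give $\sigma_n\to\sigma$ locally uniformly such that the models built on $(K^n,\sigma_n)$ converge to a non-minimal model. So it matters that the approximation uses $\sigma$ itself.

(ii) Assumption 3.2 fails for $\sqrt x\,(2+\sin(10\log x))$, and we do not know whether the theorem holds for such coefficients. Proposition 2.2 does hold for them. Its proof and a diagonal argument give Lipschitz $\sigma_n\to\sigma$ such that the models built on $(K^n,\sigma_n)$ converge to the minimal model.

### 3.3 Comparison of stochastic Volterra equations

We write $K*f$ and $K*dM$ for convolutions on $[0,t]$. Let $C_b^\infty$ be the space of smooth functions on $\mathbb R$ that are bounded together with all their derivatives. For $a\in C_b^\infty$, let $Y^a$ be the strong solution of (1.2) with $a$ in place of $\sigma$.

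Let $M$ be a continuous martingale with $M_0=0$ and $d\langle M\rangle_t=q_t\,dt$, where $\sup_t\mathbb Eq_t^p<\infty$ for all $p$. Let $X$ be the continuous solution of

$$X=V_0+K*(\theta-\lambda X)+K*dM.\tag{3.1}$$

**Theorem 3.3.** *Let $a\in C_b^\infty$. Let $s$ be an adapted right-continuous step process with values in $[-\delta,\delta]$ and at most $N$ jumps. Suppose that, for some $r>0$, on an event $A$,*

$$q_t\le a(y+s_t)^2\qquad\text{whenever } t\le T\text{ and }|y-X_t|\le r.\tag{3.2}$$

*Then for all $F\in\mathcal C$,*

$$\mathbb EF(X)\le\mathbb EF(Y^a)+4(N+1)\delta+C\Big(\sup_t\mathbb Eq_t+\sup a^2\Big)^{1/2}\,\mathbb P(A^c)^{1/2},$$

*where $C$ depends only on $H$ and $T$. If the first inequality in (3.2) is reversed, the conclusion holds with $X$ and $Y^a$ exchanged.*

The bound does not involve the derivatives of $a$. This is what allows us to reach irregular coefficients.

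## 4 The particular case of monotone coefficients

If $|\sigma|$ is non-decreasing, Assumption 3.2 holds and a constant shift suffices in Theorem 3.3. This gives a rate that does not deteriorate with $\eta$.

**Theorem 4.1.** *Suppose that $|\sigma|$ is non-decreasing and that Assumption 3.1 holds. Let $V$ be the variance of the minimal model. For every $\beta\in(0,1)$ there is $C$ such that*

$$\sup_{F\in\mathcal C}\big|\mathbb EF(V^n)-\mathbb EF(V)\big|\le C\,\|K^n-K\|_2^{\beta},\qquad n\ge1.$$

For these payoffs, this is almost the order that the strong estimates of [4] give for Lipschitz $\sigma$.

## 5 Proofs

Constants $C$ may change from line to line.

### 5.1 Proof of Theorem 3.3

By mollification, we may assume that $\varphi$ is smooth with bounded derivatives of every positive order.

Let $\bar K$ solve $\bar K=K-\lambda K*\bar K$. It is completely monotone [12, Theorem 5.3.1], and $0<\bar K\le K$. Equation (3.1) is equivalent to $X=G+\bar K*dM$, where $G=V_0+\bar K*(\theta-\lambda V_0)$ is continuous.

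**Discretization.** Put $h=T/m$, $t_k=kh$ and $\kappa_i=h^{-1}\int_{ih}^{(i+1)h}\bar K$. For $t\in(t_{k-1},t_k]$ define

$$\xi_t=G(t_k)+\sum_{1\le j<k}\kappa_{k-j}(M_{t_j}-M_{t_{j-1}})+\kappa_0(M_t-M_{t_{k-1}}),\qquad x_k=\xi_{t_k}.$$

Since $\bar K$ is monotone, its squared $L^2$ distance to the step function with values $\kappa_i$ is at most $\int_0^h\bar K^2+h\bar K(h)^2\le Ch^{2H}$. Also $\kappa_0\sqrt h\le Ch^H$. By the Burkholder–Davis–Gundy (BDG) inequality, both $x_k-X_{t_k}$ and $\sup_{(t_{k-1},t_k]}|\xi-x_k|$ are $O(h^H)$ in every $L^p(\Omega)$. Their maxima over $k$ are therefore $O(h^{H-1/p})$. Together with Kolmogorov's criterion for $X-G$, this gives

$$\mathbb E\sup_{0<t\le T}|\xi_t-X_t|^2\to0\qquad(h\to0).\tag{5.1}$$

The convergence is uniform over martingales with given bounds on the moments of $q$.

The sequence $(\kappa_i)$ is positive and log-convex. By Kaluza's theorem [17], there are $w_j\ge0$ such that $\kappa_i=\sum_{j=1}^iw_j\kappa_{i-j}$ for $i\ge1$. Since $(\kappa_i)$ is non-increasing, $\sum_jw_j\le1$. Substituting, we see that $\xi$ starts step $k$ from

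$$P_k(x_1,\dots,x_{k-1})=G(t_k)+\sum_{1\le i<k}w_{k-i}\big(x_i-G(t_i)\big).$$

Set $F_h(x)=\varphi(\sum_k\mu_kx_k)$, where $\mu_k$ is the $\mu$-mass of the $k$-th step and the first step includes $0$.

**A reference process.** For a constant $s$, let $\zeta^s$ start step $k$ from $P_k$ evaluated at its previous end values. During the step, let it follow

$$d\zeta^s=\tilde a(\zeta^s)\,dB,\qquad\tilde a=\kappa_0\,a(\cdot+s).$$

For $t\in[t_{k-1},t_k]$, let $U_k^s(t,x_1,\dots,x_{k-1},y)$ be the expectation of $F_h$ when the previous end values are the $x_i$ and the value at time $t$ is $y$. This function is smooth, with bounded space derivatives of positive order. It satisfies $U_m^s(T,\cdot)=F_h$ and

$$\partial_tU_k^s+\tfrac12\tilde a(y)^2\partial_y^2U_k^s=0,\qquad U_k^s(t_k,x_1,\dots,x_k)=U_{k+1}^s\big(t_k,x_1,\dots,x_k,P_{k+1}(x)\big).$$

We need three properties of it.

*(a) All second derivatives of $U_k^s$ in $(x,y)$ are non-negative.* This is true of $F_h$. It is preserved by substituting $P_{k+1}$, because $w_j\ge0$. Suppose that it holds for the terminal function $\Psi(x,y)$ of step $k$. The second derivatives of $U_k^s$ in $x$ are expectations of those of $\Psi$, so they are non-negative.

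The derivative of $\zeta^s$ in its starting point is the stochastic exponential of $\int\tilde a'(\zeta^s)dB$. Girsanov's theorem then gives

$$\partial_yU_k^s=\mathbb E\,\partial_y\Psi(x,\bar\zeta_{t_k}),\qquad d\bar\zeta=\tilde a\tilde a'(\bar\zeta)\,dt+\tilde a(\bar\zeta)\,dB,\quad\bar\zeta_t=y.$$

This is non-decreasing in each $x_i$. It is non-decreasing in $y$ by one-dimensional comparison. Backward induction proves (a).

*(b) $|U_k^s-U_k^{s'}|\le2|s-s'|$.* Let $s>s'$. Run both processes from the same state with the same noise, and put $D=(\zeta^s+s)-(\zeta^{s'}+s')$. The initial and past values of $D$ equal $s-s'$.

Within a step, $\zeta^s+s$ and $\zeta^{s'}+s'$ solve the same equation, so their order is preserved. At the start of a step, $D$ is a convex combination of $s-s'$ and its previous end values. Hence $D\ge0$.

The two processes have the same mean, since they are martingales within steps and $P_k$ is affine. So $\mathbb ED=s-s'$, and $\mathbb E|\zeta^s_{t_j}-\zeta^{s'}_{t_j}|\le2(s-s')$ for all $j$. This proves (b).

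*(c) $U_1^0(0,G(t_1))\to\mathbb EF(Y^a)$ as $h\to0$.* The process $\zeta^0$ is the process $\xi$ associated with the martingale $\int a(\zeta^0)dB$. By (5.1), it differs from $G+\bar K*(a(\zeta^0)dB)$ by $o(1)$ in $L^2(\Omega)$, uniformly in time. Since $a$ is Lipschitz, the Volterra–Gronwall inequality gives $\sup_t\mathbb E|\zeta_t^0-Y_t^a|^2\to0$, and (c) follows.

**End of the proof.** Define

$$\tau_h=T\wedge\inf\Big\{t:\int_0^t\mathbf 1_{\{q_u>a(\xi_u+s_u)^2\}}\,du>0\Big\}.$$

By (3.2) and (5.1), $\limsup_{h\to0}\mathbb P(\tau_h<T)\le\mathbb P(A^c)$. Let $M'$ be $M$ stopped at $\tau_h$, and let $q',\xi',x'$ be associated with $M'$.

Apply Itô's formula to $U_k^{s_t}(t,x'_1,\dots,x'_{k-1},\xi_t')$. By (a), its drift is

$$\tfrac12\kappa_0^2\big(q_t'-a(\xi_t'+s_t)^2\big)\,\partial_y^2U_k^{s_t}\le0.$$

Passing from one step to the next creates no jump. By (b), each jump of $s$ contributes at most $4\delta$, and replacing $s_0$ by $0$ costs at most $2\delta$. Therefore

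$$\mathbb EF_h(x')\le U_1^0(0,G(t_1))+4(N+1)\delta.$$

The difference $x_k-x_k'$ vanishes on $\{\tau_h=T\}$, and its second moment is at most $\|K\|_2^2(\sup_t\mathbb Eq_t+\sup a^2)$. We bound $\mathbb E|F_h(x)-F_h(x')|$ by the Cauchy–Schwarz inequality and let $h\to0$, using (5.1) and (c). This gives the claim.

For the reversed statement, reverse the inequality inside the indicator defining $\tau_h$. After $\tau_h$, continue $M'$ by $\sup|a|$ times the increments of an independent Brownian motion. The drift is then non-negative, and the rest of the argument is the same. ∎

### 5.2 Proof of Proposition 2.2

Let $\mathcal A$ be the set of smooth, compactly supported $a\ge0$ such that $a<|\sigma|$ on the support of $a$. Put

$$v(F)=\sup_{a\in\mathcal A}\mathbb EF(Y^a).$$

For $a\in\mathcal A$, compactness gives $r>0$ such that $a(y)\le|\sigma(x)|$ whenever $|x-y|\le r$. Every model has moments of all orders by Lemma A.1. So Theorem 3.3, with $\delta=0$ and $A=\Omega$, yields

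$$\mathbb EF(V)\ge v(F)\qquad\text{for every rough volatility model and every }F\in\mathcal C.\tag{5.2}$$

**Existence.** Choose $a_j\in\mathcal A$ converging to $|\sigma|$ locally uniformly. The coefficients $a_j\operatorname{sgn}\sigma$ are smooth and converge to $\sigma$, and the corresponding variance has the law of $Y^{a_j}$. By Lemma A.1, a subsequence of these models converges to a rough volatility model with $\mathbb EF(V)\le v(F)$ for all $F\in\mathcal C$. It is minimal by (5.2).

**Uniqueness.** Minimality determines the law of $V$. To recover the price, we split the noise as in Cherny [7]. Adjoin an independent Brownian motion $B'$ and put

$$dB^1=\mathbf 1_{\{\sigma(V)\ne0\}}dB+\mathbf 1_{\{\sigma(V)=0\}}dB',\qquad dB^2=\mathbf 1_{\{\sigma(V)=0\}}dB+\mathbf 1_{\{\sigma(V)\ne0\}}dB'.$$

Then $(B^1,B^2,B^\perp)$ is a Brownian motion, and $V$ solves (1.2) driven by $B^1$.

Let $D$ be a function of $(B^2,B^\perp)$ with values in $[\frac12,\frac32]$ and mean one. Its density process is a stochastic integral against $(B^2,B^\perp)$. Hence $B^1$ remains a Brownian motion under $D\cdot\mathbb P$, and $V$ remains a solution. Minimality gives $\mathbb E[DF(V)]\ge\mathbb EF(V)$. The same holds for $2-D$, so there is equality.

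Thus $V$ has the same law under all these measures, which means that it is independent of $(B^2,B^\perp)$. Inverting the convolution in (1.2) shows that $M=\int\sigma(V)dB$ is an adapted functional of $V$. Finally,

$$dB=\mathbf 1_{\{\sigma(V)\ne0\}}\,\sigma(V)^{-1}dM+\mathbf 1_{\{\sigma(V)=0\}}\,dB^2.$$

So the law of $V$ determines that of $(V,B,B^\perp)$, and hence that of $(S,V)$. ∎

### 5.3 Proof of Theorem 3.1

It suffices to prove

$$\limsup_n\mathbb EF(V^n)\le v(F)\tag{5.3}$$

for those $F\in\mathcal C$ whose measure $\mu$ has a bounded density. Indeed, by Lemma A.1 and (5.2), every limit point then satisfies the inequality of Definition 2.1 for such $F$. Weak approximation of $\mu$ extends it to all of $\mathcal C$, and Proposition 2.2 identifies the limit.

Fix such an $F$, and write $v(F;\theta,\lambda)$ to display the parameters. For $a\in\mathcal A$, the multi-factor variances with coefficient $a$ converge to $Y^a$, by Lemma A.1 and Lipschitz uniqueness. The constant in (B.2) does not depend on the coefficient, so

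$$|v(F;\theta,\lambda)-v(F;\theta',\lambda')|\le C\big(\|\theta-\theta'\|_1+|\lambda-\lambda'|\big).\tag{5.4}$$

By (B.2) and (5.4), both sides of (5.3) are continuous in $\theta\in L^1$. We may therefore assume that $\theta$ is a polynomial of degree at most $d$, non-negative on $[0,T]$. Put $N=3d+3$.

**Sign changes.** For a finite real sequence, let $\mathsf S$ denote the number of sign changes after zeros are discarded. For a function, take the supremum over finite increasing sequences of times. A bound on $\mathsf S$ is preserved under pointwise limits.

Let $L$ be the resolvent of the first kind of $K^n$, described in Appendix B. For a zero $z\ge0$ of $\sigma$ and $\tau\in[0,T)$, let $\bar V$ equal $V^n$ on $[0,\tau)$ and $z$ on $[\tau,T]$. Define

$$f_\tau^z(t)=\theta(t)-\lambda z-\frac d{dt}\big(L*(\bar V-V_0)\big)(t),\qquad t>\tau.$$

Thus $-f_\tau^z$ is the extra drift needed to hold the variance at $z$ after time $\tau$.

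**Lemma 5.1.** *Fix $n$ and a zero $z\ge0$ of $\sigma$. Almost surely, $V^n-z$ and all the functions $f_\tau^z$ have at most $N$ sign changes.*

*Proof.* Let $k=K^n(0)$. Let $J$ be the Jacobi matrix of the probability measure $k^{-1}\sum_ic_i^n\delta_{\gamma_i^n}$, with off-diagonal entries chosen negative. It is symmetric, tridiagonal and positive definite, and $K^n(t)=k\langle e_1,e^{-tJ}e_1\rangle$. For any driver $Z$, the process $K^n*dZ$ is therefore the first coordinate of the solution of

$$du=-Ju\,dt+ke_1\,dZ,\qquad u_{0-}=0.$$

We use two facts.

(i) *$\mathsf S$ does not increase when an entry is deleted, repeated, or replaced by a non-negative combination of itself and its neighbours.* In the last case, a non-zero new entry has the sign of one of the three old entries. That old entry can take its place in any alternating subsequence.

(ii) *$\mathsf S(w)\le\mathsf S(Jw)$ for $w\in\mathbb R^n$.* Let $I$ be a maximal block of consecutive entries of $w$ of one strict sign. Then $\langle w\mathbf 1_I,Jw\rangle\ge\langle w\mathbf 1_I,J(w\mathbf 1_I)\rangle>0$. So $Jw$ has an entry of that sign in $I$.

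Set $p^1=z-V_0$. Read in order, the rows of

$$p'=-Jp+k(\theta-\lambda z)e_1-Qe_n$$

determine polynomials $p^2,\dots,p^n$ and $Q$ of degree at most $d$. Differentiating $j$ times shows that $Jp^{(j)}$ and $-p^{(j+1)}$ differ only in their first and last entries. By (ii), $\mathsf S(p^{(j)}(0))\le\mathsf S(p^{(j+1)}(0))+2$. Since $p^{(d+1)}=0$, we get $\mathsf S(p(0))\le2d+2$.

The process $y=u-p$ satisfies

$$dy=(-Jy+Qe_n)\,dt+ke_1\big(dZ-(\theta-\lambda z)\,dt\big).\tag{5.5}$$

Take $dZ=(\theta-\lambda V^n)dt+\sigma(V^n)dB$. Then $y^1=V^n-z$, and the last bracket in (5.5) equals $-\lambda y^1dt+\sigma(z+y^1)dB$. We claim that almost surely, for every $t$, the concatenation

$$(y^1_s)_{0\le s\le t},\quad y_t^2,\dots,y_t^n,\quad(Q(s))_{t\le s\le T}\tag{5.6}$$

has at most $N$ sign changes. At $t=0$ it has at most $(2d+2)+1+d=N$.

To prove the claim, approximate $y$ by a Markov chain with time step $h$. Let $\sigma_h(x)$ be $\sigma(z+x)$ truncated to $[-h^{-1/4}|x|,h^{-1/4}|x|]$. Because $\sigma(z)=0$, we have $\sigma_h\to\sigma(z+\cdot)$ locally uniformly. Put $b_0=0$, $b_n=1$, and $b_i=-J_{i,i+1}$ otherwise. At time $jh$:

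1. Record $y^1$.
2. Replace $y^1$ by $(1-k\lambda h)y^1\pm k\sqrt h\,\sigma_h(y^1)$, with an independent fair sign.
3. For $i=1,\dots,n$ in turn, replace $y^i$ by $(1-hJ_{ii})y^i+hb_{i-1}y^{i-1}+hb_iy^{i+1}$, where $y^{n+1}=Q(jh)$.
4. Discard $Q(jh)$.

For small $h$, operation 2 multiplies $y^1$ by a positive number. So every operation is of type (i) on the discrete version of (5.6), which keeps at most $N$ sign changes.

The equation for $y$ is well posed by [1, Proposition B.3]. The chains therefore converge in law to $y$ [25, Section 11.2]. The bound passes to the limit, which proves the claim and the assertion on $V^n-z$.

Now drive (5.5) by $\bar Z=L*(\bar V-V_0)$, and call the solution $\bar y$. Then $\bar y^1=0$ on $[\tau,T]$, and $\bar y^i_\tau=y^i_\tau$ for $i\ge2$. The first row of (5.5) gives $kf_\tau^z=b_1\bar y^2$ after $\tau$, where $\bar y^2$ means $Q$ if $n=1$.

If $n\ge2$, run the same scheme from time $\tau$ on the coordinates $2,\dots,n$, without noise, recording $\bar y^2$. By the claim, the initial sequence has at most $N$ sign changes. Hence so does $f_\tau^z$. ∎

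**Cells and phases.** Fix $R\ge1$. Choose a zero $z^*\ge R$ of $\sigma$ if there is one, and otherwise let $z^*$ be the largest zero.

Given $\varepsilon>0$, construct zeros $0=z_0<\dots<z_m=z^*$ as follows. If there is a zero in $(z_i,(z_i+\varepsilon)\wedge z^*]$, let $z_{i+1}$ be the largest one. Otherwise let it be the next zero after $z_i$. The construction ends because $z_{i+2}>z_i+\varepsilon$.

We call the intervals $[z_{i-1},z_i]$ and $[z^*,\infty)$ *cells*. A cell is *short* if its length is at most $\varepsilon$, and *long* otherwise. Each bounded long cell is the closure of a component of $\{\sigma\ne0\}$.

Let $\sigma^\varepsilon$ vanish on the short cells and equal $\sigma$ elsewhere. It is $\eta$-Hölder continuous and $|\sigma^\varepsilon|\le|\sigma|$. Let $V^{n,\varepsilon}$ be the multi-factor variance with coefficient $\sigma^\varepsilon$, driven by $B$.

Consider a continuous adapted $X\ge0$ such that each $X-z_i$ has at most $N$ sign changes. Start in a cell containing $X_0$. At the first exit time from this closed cell, pass to the neighbouring cell on the side of the exit, and continue in this way. These stopping times divide $[0,T]$ into *phases*.

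Passages through $z_i$ alternate in direction, and each is followed by values strictly on the new side. So there are at most $N+1$ of them, and each cell hosts at most $2N+3$ phases.

**Lemma 5.2.** *For fixed $R$, $\ \lim_{\varepsilon\to0}\limsup_n\mathbb E\|V^n-V^{n,\varepsilon}\|_1=0$.*

*Proof.* Write $M=\int\sigma(V^n)dB$. For a phase $[\tau,\tau')$ of $V^n$ in a short cell $I$ with left endpoint $z$, put

$$\chi=(V^n-z)\mathbf 1_{[\tau,\tau')},\qquad\Lambda=L*\chi,\qquad\omega=\frac{|I|}{K^n(\tau'-\tau)}.$$

We have $0\le\chi\le|I|$. By (B.1) and the monotonicity of the density of $L$, it follows that $0\le\Lambda\le\omega$. The process $\Lambda$ vanishes before $\tau$. It is non-increasing from $\tau'$ on, including its jump at $\tau'$.

Before $\tau'$ we have $V^n=\bar V+\chi$. Since $d\big(L*(V^n-V_0)\big)=(\theta-\lambda V^n)dt+dM$, this gives

$$d\Lambda=(f_\tau^z-\lambda\chi)\,dt+dM\qquad\text{on }(\tau,\tau').\tag{5.7}$$

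Hence $d\nu=d\Lambda+\lambda\chi\,dt-\mathbf 1_{(\tau,\tau']}dM$ has total variation at most $2\omega+\int_\tau^{\tau'}|f_\tau^z|$.

By Lemma 5.1, $|f_\tau^z|=ef_\tau^z$ for an $\mathcal F_\tau$-measurable function $e$ with values $\pm1$ and at most $N$ jumps. Integrate $e$ against (5.7). The martingale term has mean zero, and the other terms satisfy

$$\Big|\int_{(\tau,\tau')}e\,d\Lambda\Big|\le(N+1)\omega,\qquad\int_0^T\chi\,dt\le|I|(\tau'-\tau)\le\|K^n\|_1\,\omega.$$

Summing over all phases in short cells, we obtain $\mathbb E\sum|\nu|([0,T])\le C\,\mathbb E\sum\omega$, with $C$ independent of $n$ and $\varepsilon$.

Let $\tilde V=V^n-\sum\chi$. During these phases it sits at a zero of $\sigma^\varepsilon$. At other times $\tilde V=V^n$ and $\sigma^\varepsilon(\tilde V)=\sigma(V^n)$. Since $\chi=K^n*d\Lambda$,

$$\tilde V=V_0+K^n*\Big((\theta-\lambda\tilde V)\,dt+\sigma^\varepsilon(\tilde V)\,dB-\sum d\nu\Big).$$

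Lemma B.1 and the bound $|V^n-\tilde V|\le\varepsilon$ now give

$$\mathbb E\|V^n-V^{n,\varepsilon}\|_1\le T\varepsilon+C\,\mathbb E\sum\omega.$$

For $h\in(0,T)$, at most $T/h$ phases last longer than $h$. Therefore

$$\sum\omega\le\frac{(2N+3)z^*}{K^n(h)}+\frac{T\varepsilon}{h\,K^n(T)}.$$

By Appendix B, $K^n(h)\to K(h)$ and $\inf_nK^n(T)>0$. Let $n\to\infty$, then $\varepsilon\to0$, then $h\to0$, and use $K(0+)=\infty$. ∎

**End of the proof of Theorem 3.1.** Let $X^\circ$ be a limit point of $(V^{n,\varepsilon})_n$. It solves (1.2) with coefficient $\sigma^\varepsilon$. By Lemma 5.1 applied to $\sigma^\varepsilon$, each $X^\circ-z_i$ has at most $N$ sign changes.

Fix $c\in(0,1)$ and put $X_t=X^\circ_{ct}$. By homogeneity of $K$, the process $X$ solves (3.1) with

$$\theta_c=c^\alpha\theta(c\,\cdot),\qquad\lambda_c=c^\alpha\lambda,\qquad q_t=c^{2H}\sigma^\varepsilon(X_t)^2.$$

Let $\Gamma_+$ be the union of the closed lower two thirds of the bounded long cells, together with $[z^*,R]$ if $z^*<R$. Let $\Gamma_-$ be the union of the closed upper two thirds of the bounded long cells. Intersect both sets with $[0,R]$. For all small $\delta>0$,

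$$c^H|\sigma(x)|<|\sigma(x\pm\delta)|,\qquad x\in\Gamma_\pm.$$

Near the finitely many endpoints involved, this is Assumption 3.2. Elsewhere it follows from uniform continuity.

The sets $\Gamma_\pm\pm\delta$ are compact subsets of $\{\sigma\ne0\}$. So we can choose $a\in\mathcal A$ with $\sup a\le CR$, and then $r>0$, such that

$$c^H|\sigma(x)|\le a(y\pm\delta)\qquad\text{for }x\in\Gamma_\pm,\ |y-x|\le r.\tag{5.8}$$

Define an adapted sign $e_t$ as follows. At the start of a phase of $X$ in a bounded long cell, take $e=+1$ if $X$ is in the lower half of the cell, and $e=-1$ otherwise. During that phase, switch to $-1$ when $X$ reaches the upper third and to $+1$ when it reaches the lower third. In all other phases take $e=+1$.

The process $e$ has finitely many jumps and does not depend on $\delta$. On $\{\sup X<R\}$, at each time either $q_t=0$ or $X_t\in\Gamma_{e_t}$.

Let $s=\delta e$, frozen after $N_1$ jumps. Let $A$ be the event that $\sup X<R$ and that $e$ has at most $N_1$ jumps. By (5.8), Theorem 3.3 applies and gives

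$$\mathbb EF(X)\le v(F;\theta_c,\lambda_c)+4(N_1+1)\delta+CR\,\mathbb P(A^c)^{1/2}.$$

Let $\delta\to0$, then $N_1\to\infty$, then $c\to1$. By (5.4) and the fourth moment bound of Lemma A.1,

$$\mathbb EF(X^\circ)\le v(F)+CR\,\mathbb P(\sup X^\circ\ge R)^{1/2}\le v(F)+C/R,$$

where $C$ does not depend on $\varepsilon$ or $R$. Hence $\limsup_n\mathbb EF(V^{n,\varepsilon})\le v(F)+C/R$. Let $\varepsilon\to0$ using Lemma 5.2, and then $R\to\infty$. This proves (5.3). ∎

### 5.4 Proof of Proposition 2.3

We use the following result, which is contained in [26, Theorem 1.1] and in [15, Theorem 1.1]. For $\frac12\le\eta<1/(1+2H)$, the equation $X=K*1+K*(X^\eta dB)$ has two non-negative continuous solutions on $[0,\infty)$, driven by the same Brownian motion, that differ with positive probability.

Their difference has the form $D=K*dM$ with $q\le|D|^{2\eta}$. This property is preserved by the scaling $D\mapsto c^{-H/(1-\eta)}D_{c\,\cdot}$. So we may assume that $D\not\equiv0$ on $[0,T]$ with positive probability.

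Stop $M$ when $|D|$ first reaches $\frac12$, and put $X=1+K*dM$ for the stopped martingale. Then

$$q_t\le\sigma(X_t)^2\,\mathbf 1_{\{1/2\le X_t\le3/2\}},$$

and $X\not\equiv1$ with positive probability. Take $F(x)=|\int x\,d\mu-1|$ with $\mu$ uniform on a suitable interval. Then $m_0:=\mathbb EF(X)>0$.

Choose $a_j\in C_b^\infty$ that vanish on $(-\infty,0]$, exceed $\sigma$ on $[\frac12,\frac32]$, obey a common linear growth bound, and converge to $\sigma$ locally uniformly. For $(V_0,\theta,\lambda)=(1,0,0)$, Theorem 3.3 gives $\mathbb EF(Y^{a_j})\ge m_0$. For the same parameters, $V^n\equiv1$.

Now let $\varepsilon=|V_0-1|+\|\theta\|_1+\lambda\le1$. Apply (B.2) to the coefficient $\sigma$, and also to $a_j$ with $n\to\infty$. For the new parameters we get

$$\mathbb EF(V^n)\le C\varepsilon,\qquad\mathbb EF(Y^{a_j})\ge m_0-C\varepsilon.$$

By Lemma A.1, both sequences have limit points that are rough volatility models. Their laws differ when $2C\varepsilon<m_0$. Choosing between them with a biased coin at time zero gives infinitely many laws. ∎

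### 5.5 Proof of Theorem 4.1

Put $\varepsilon=\|K^n-K\|_2$. We may assume that $\varepsilon\le1$. Let $M=\int\sigma(V^n)dB$, and let $X$ solve (3.1). Then

$$V^n-X=E-\lambda\bar K*E,\qquad E=(K^n-K)*\big((\theta-\lambda V^n)\,dt+dM\big).$$

Fix $\beta'\in(\beta,1)$. By (A.1) and Hölder's inequality, the supremum of the drift part of $E$ is $O(\varepsilon^{\beta'})$ in every $L^p(\Omega)$. By the BDG inequality, an increment of the stochastic part over a time $h$ has $L^p(\Omega)$ norm at most

$$C\min(\varepsilon,h^\gamma)\le C\varepsilon^{\beta'}h^{\gamma(1-\beta')}.$$

Kolmogorov's criterion then shows that $\sup|V^n-X|$ is $O(\varepsilon^{\beta'})$ in every $L^p(\Omega)$.

Let $\delta=\varepsilon^\beta$ and $R=1/\varepsilon$. By Markov's inequality, the event

$$A=\{\sup|V^n-X|\le\delta,\ \sup V^n\le R\}$$

satisfies $\mathbb P(A^c)\le C\varepsilon^4$.

Let $a$ be the convolution of $|\sigma|(\cdot\wedge R)$ with a smooth probability density supported in $[-\delta,\delta]$. By monotonicity, on $A$ and for $|y-X_t|\le\delta$,

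$$a(y-3\delta)\le|\sigma(V_t^n)|\le a(y+3\delta).$$

The two parts of Theorem 3.3, with the constant shifts $\pm3\delta$, give

$$|\mathbb EF(X)-\mathbb EF(Y^a)|\le C\delta+CR\varepsilon^2\le C\varepsilon^\beta.$$

Hence $|\mathbb EF(V^n)-\mathbb EF(Y^a)|\le C\varepsilon^\beta$. The same argument applies to $V$, with $X=V$ and the same $a$. All constants are independent of $F$, and the triangle inequality completes the proof. ∎

## Appendix

### A Compactness

The following is a small extension of [1, Theorems 3.5 and 3.6].

**Lemma A.1.** *Let $(K^j)$ satisfy Assumption 3.1, or let $K^j=K$. Let $\sigma_j$ be continuous, obey a common linear growth bound, and converge to $\sigma$ locally uniformly. Let $(S^j,V^j)$ be corresponding continuous solutions with $V^j\ge0$. Then:*

1. *$\sup_j\mathbb E\sup_t(V_t^j)^p<\infty$ for all $p$, with a bound that depends on the $\sigma_j$ only through the growth constant;*
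2. *the sequence is tight, and its limit points are rough volatility models.*

*Proof.* The kernels are bounded in $L^{r_0}$ for some $r_0>2$ with $r_0(\frac12-\gamma)<1$. For $2\le r<r_0$, interpolation gives

$$\|K^j-K\|_r\le C\|K^j-K\|_2^{\beta(r)},\qquad\beta(r)>0,\quad\lim_{r\downarrow2}\beta(r)=1.\tag{A.1}$$

Since $K^j$ is non-increasing,

$$\int_0^{T-h}\big(K^j(t)-K^j(t+h)\big)^rdt\le\int_0^hK^j(t)^rdt\le Ch^{1-r(1/2-\gamma)}.$$

We have $\theta\in L^p$ for all $p<2$. So the functions $g^j=V_0+K^j*\theta$ are uniformly Hölder continuous and converge uniformly.

These are the hypotheses of the moment and Kolmogorov estimates in [1, Section 5.1], which use only the growth of the coefficients. By localization they apply to any continuous solution. This gives the moment bound and the tightness of $(V^j,B,B^\perp)$.

Along a convergent subsequence, $\log S^j$ and $Z^j=-\lambda\int V^jdt+\int\sigma_j(V^j)dB$ converge jointly with it to the corresponding integrals of the limit [18]. We pass to the limit in $\int_0^tV^j=\int_0^tg^j+(K^j*Z^j)(t)$. The stochastic Fubini theorem and differentiation then give (1.2). ∎

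### B Stability uniformly in the number of factors

Let $k=K^n(0)$. By [12, Theorem 5.5.4], there is a measure

$$L=k^{-1}\delta_0+\ell(t)\,dt\qquad\text{with}\qquad K^n*L=1,$$

where $\ell$ is non-negative and non-increasing. The function $\ell$ is smooth on $[0,\infty)$, because its Laplace transform is rational. Since $K^n$ is non-increasing,

$$L([0,t])\le1/K^n(t).\tag{B.1}$$

Monotonicity and $L^2$ convergence give $K^n\to K$ pointwise on $(0,T)$. Log-convexity gives $K^n(T)\ge K^n(3T/4)^2/K^n(T/2)$, so $\inf_nK^n(T)>0$.

The next lemma is the Yamada–Watanabe argument, applied to the equation written with a memory drift. That form of the equation is also used in [14].

**Lemma B.1.** *Let $\nu$ be an adapted signed measure on $[0,T]$ with finitely many atoms. Let $X$ be an adapted càdlàg solution of*

$$X=V_0+K^n*\big((\theta-\lambda X)\,dt+\sigma(X)\,dB+d\nu\big).$$

*Then $\mathbb E\|X-V^n\|_1\le\|K^n\|_1\,\mathbb E|\nu|([0,T])$.*

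*Proof.* Let $D=X-V^n$. Convolving with $L$ gives

$$k^{-1}dD=-\big(\ell(0)D+\ell'*D+\lambda D\big)\,dt+\big(\sigma(X)-\sigma(V^n)\big)\,dB+d\nu.$$

Since $\eta\ge\frac12$, the local time of $D$ at zero vanishes [23, Lemma IX.3.3]. Tanaka's formula and $\ell'\le0$ yield

$$k^{-1}d|D|+\big(\ell(0)|D|+\ell'*|D|\big)\,dt\le d|\nu|+d\tilde M$$

for a local martingale $\tilde M$. The left side is $d(L*|D|)$. Localization and Fatou's lemma give $\mathbb E(L*|D|)(t)\le\mathbb E|\nu|([0,T])$. Convolving with $K^n$ proves the claim. ∎

Let $X$ be the multi-factor variance with parameters $(V_0',\theta',\lambda')$. The lemma applies with

$$d\nu=(V_0'-V_0)\,L(dt)+\big(\theta'-\theta-(\lambda'-\lambda)X\big)\,dt.$$

Since $X\ge0$ and $\mathbb EX\le V_0'+K^n*\theta'$, we obtain

$$\mathbb E\|X-V^n\|_1\le C\big(|V_0-V_0'|+\|\theta-\theta'\|_1+|\lambda-\lambda'|\big).\tag{B.2}$$

The constant is independent of $n$ and $\sigma$, and it stays bounded when $V_0'$ and $\|\theta'\|_1$ do.
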